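\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\1}{\mathbf 1}
\newcommand{\vt}{\vartheta}
\newcommand{\eps}{\varepsilon}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}

\begin{document}
\title{Optimal parameter estimation for the stochastic heat equation based on arbitrary observations in time and space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Joint estimation of the diffusivity and the volatility of the stochastic heat equation is studied when the solution is observed on an arbitrary finite set of interior points. We determine the efficient Fisher information and the minimax risk up to constant factors, uniformly over all such sets. Both are given by an explicit geometric sum over parabolic dyadic boxes. The same sum decides whether the parameters are identifiable from an infinite observation set, and identifiability may set in only above a critical diffusivity. For a regular $N\times M$ grid the result gives the rate $1/\sqrt{M^3\wedge N^{3/2}}$ and removes the logarithmic gap in the lower bound of Hildebrandt and Trabs. Examples include irregularly placed and moving sensors.
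\end{abstract}

\noindent\textbf{AMS subject classifications:} Primary 60H15, 62C20; secondary 60G30, 62M40.\\
\textbf{Keywords:} Fisher information, infill asymptotics, irregular designs, optimal rate of convergence, stochastic partial differential equations.

\section{Introduction}

Data for a stochastic partial differential equation (SPDE) are recorded at finitely many points in time and space. These points need not form a grid, since sensors may move, fail or report at different times. We ask how the geometry of the points determines what can be learned about the coefficients. The model is the stochastic heat equation on $[0,1]$,
\begin{equation}\label{eq:she}
dX_t(x)=\vt\,\partial_x^2X_t(x)\,dt+\sigma\,dW_t(x),\qquad X_t(0)=X_t(1)=0,
\end{equation}
driven by space-time white noise and started from its stationary law. Both the diffusivity $\vt>0$ and the volatility $\sigma^2>0$ are unknown.

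The classical theory assumes that Fourier modes are observed, see Huebner and Rozovskii \cite{HR}. For point observations, estimators built from realized variations are due to Cialenco and Huang \cite{CH}, Bibinger and Trabs \cite{BT}, Chong \cite{Ch} and Kaino and Uchida \cite{KU}, among others. One spatial location reveals $\sigma^2/\sqrt\vt$, one time instant reveals $\sigma^2/\vt$, and the two together identify both parameters \cite{CH}.

The closest work is that of Hildebrandt and Trabs \cite{HT}, who consider a regular grid of $N$ time steps and $M$ space steps. They show that joint estimation is impossible if $M$ or $N$ stays bounded, and they construct an estimator with rate $1/\sqrt{M^3\wedge N^{3/2}}$. Their lower bound \cite[Theorem 5.1]{HT} requires rational locations. For $M=o(\sqrt N)$ it loses a factor $\sqrt{\log(N/M^2)}$ and applies only to estimators based on time increments. They conjecture that the latter restriction is unnecessary, and in \cite{HT2} that the logarithm is technical. Lower bounds for local measurements and for noisy observations are given in \cite{ATW,PR}. Castruccio \cite{Ca} develops a likelihood theory for Gaussian fields on irregular designs, but it requires the same smoothness in all directions and so excludes \eqref{eq:she}.

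\smallskip
We treat every observation set $S$ that keeps a fixed distance from the spatial boundary. No condition on spacing, density or shape is imposed. In terms of a geometric functional $\cJ_\vt(S)$, defined in \eqref{eq:J}, the results are as follows.
\begin{enumerate}[(i)]
\item Up to constants, $\cJ_\vt(S)$ is one plus the Fisher information for $\vt$ when $\sigma^2$ is unknown.
\item Over $\vt\in[\vt_-,\vt_+]$, the minimax rate for $(\sigma^2,\vt)$ is $\min_\nu\{\nu-\vt_-+\cJ_\nu(S)^{-1/2}\}$. The bounds are non-asymptotic and match up to constants.
\item For an infinite set, the parameters are identifiable above the critical diffusivity at which $\cJ_\vt$ becomes infinite, and not below it.
\end{enumerate}
For grids, (ii) confirms both conjectures above. For other designs it shows effects that grids do not exhibit. The information can contain a true logarithmic factor, and the critical diffusivity in (iii) can be any positive number. A sensor moving along a path of H\"older exponent larger than $3/4$ never identifies both parameters.

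\smallskip
Without a grid there is no spectral representation of the data. Instead, we write the information as the trace norm of a homogeneous kernel in the tensor square of a parabolic Sobolev space. The link between Gaussian lower bounds and this space was used before in \cite{ATW}. A Hardy inequality in the product space splits the norm into local pieces, which we then evaluate. Sums over dyadic boxes of this kind go back to Dorronsoro \cite{Do} and Jones \cite{Jo}. One of the local pieces is a capacity, which we handle by the continued fraction recursion for trees, see \cite{ARSW}. The estimator combines tests between convex sets, as in \cite{GJN}, by Birg\'e's method \cite{Bi}.

\smallskip
Section~\ref{sec:prop} collects properties of the solution. Section~\ref{sec:info} gives the order of the Fisher information, Section~\ref{sec:est} the estimator and Section~\ref{sec:lower} the lower bounds. Examples follow in Section~\ref{sec:ex}. The proofs are in Section~\ref{sec:proofs}, and two analytic lemmas are deferred to the appendix.

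\section{Properties of the solution process}\label{sec:prop}

Fix $b\in(0,1/2)$ and a nondegenerate rectangle $\mathcal H=[\sigma_-^2,\sigma_+^2]\times\Theta\subset(0,\infty)^2$, where $\Theta=[\vt_-,\vt_+]$. A \emph{design} is a finite set
\[
S\subset\mathbb D:=[0,1]\times[b,1-b]
\]
of $n\ge1$ points $p=(t,x)$, and the data are $X_S=(X_t(x))_{(t,x)\in S}$. Any other fixed time horizon reduces to this case by a time change. The constants in $\lesssim$ and $\asymp$ depend only on $b$ and $\mathcal H$, never on $S$. We use the parabolic distance given by $|(t,x)|=|t|^{1/2}\vee|x|$, with closed balls $B(p,r)$.

Put $\rho=\sigma^2/\vt$. The field $X$ is centered Gaussian with covariance $\rho C_\vt$, where
\begin{equation}\label{eq:cov}
C_\vt\big((t,x),(t',x')\big)=\frac1\pi\sum_{k\ge1}\sin(\pi kx)\sin(\pi kx')\int_\R\frac{\vt\,e^{i\omega(t-t')}}{\omega^2+\vt^2\pi^4k^4}\,d\omega,
\end{equation}
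cf.\ \cite[Section 2]{HT}. We identify a kernel with its matrix on $S\times S$.

Let $D=(\partial_t,\partial_x^2)$ and let $H$ be the Hilbert space of functions on $\R^2$ with $\|f\|_H^2=\|f\|_{L^2}^2+\|Df\|_{L^2}^2<\infty$. Its elements are continuous. For a finite set $A$, let $H_A$ be $\R^A$ with the norm of the minimal extension in $H$. For a kernel $K$ we write $\|K\|_S$ for its norm in $H_S\otimes H_S$, which is the minimal norm of an extension in $H\otimes H$.

\begin{prop}\label{prop:basic}
Let $\vt,\vt'\in\Theta$.
\begin{enumerate}[(i)]
\item As quadratic forms, $\pm\partial_\vt C_\vt\le C_\vt/\vt$ and $C_{\vt'}\le(\frac{\vt}{\vt'}\vee\frac{\vt'}\vt)C_\vt$.
\item For $f\in\R^S$ we have $f^\top C_\vt^{-1}f\asymp\|f\|_{H_S}^2$. Hence $\|C_\vt^{-1/2}KC_\vt^{-1/2}\|_F\asymp\|K\|_S$ for the Frobenius norm $\|\cdot\|_F$.
\item For interior points, $C_\vt(p,q)+\frac14\gamma_\vt(p-q)$ is a smooth function of $(\vt,p,q)$. Here, with a standard normal variable $Z$,
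\[
\gamma_\vt(t,x)=\E\big|x+\sqrt{2\vt|t|}\,Z\big|,\qquad\partial_\vt\gamma_\vt(t,x)=\sqrt{\frac{|t|}{\pi\vt}}\,\exp\Big(-\frac{x^2}{4\vt|t|}\Big).
\]
\end{enumerate}
\end{prop}

Thus, apart from a smooth term, the covariance is homogeneous of degree one under the dilations $(t,x)\mapsto(\ell^2t,\ell x)$. Its relative sensitivity to $\vt$ depends on $(t,x)$ only through $x^2/|t|$.

\section{The Fisher information of a design}\label{sec:info}

The scale $\rho$ has information of order $n$ on every design. The difficulty is to separate it from $\vt$, and this is measured by the efficient Fisher information
\begin{equation}\label{eq:I}
I_\vt(S)=\frac12\min_{\lambda\in\R}\big\|C_\vt^{-1/2}(\partial_\vt C_\vt-\lambda C_\vt)C_\vt^{-1/2}\big\|_F^2 .
\end{equation}
Proposition~\ref{prop:basic}(i) shows that $I_\vt(S)\lesssim n$.

A \emph{box} is a set $Q=[i\ell^2,(i+1)\ell^2)\times[k\ell,(k+1)\ell)$ with integers $i,k$ and size $\ell=\ell_Q\in2^{\mathbb Z}$. Each box has eight children. For a \emph{pair} $e=(p,q)$ of distinct points we write $p-q=(t_e,x_e)$, $|e|=|p-q|$ and $\bar e=(q,p)$. Its \emph{slope} is $u_e=x_e^2/|t_e|\in[0,\infty]$, and we set
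\[
\phi_e=\phi_\vt(u_e),\qquad\phi_\vt(u)=(1+u)^{-1/2}e^{-u/(4\vt)}.
\]
So $\phi_e=1$ for time increments and $\phi_e=0$ for space increments. For a set $A$ let
\[
\cE_Q(A)=\{(p,q)\in A^2:\ p\in Q,\ \ell_Q<|p-q|\le2\ell_Q\},\qquad E(A)=\sum_Q\sup_{f\in\cE_Q(A)}\frac{x_f^2}{|f|}.
\]
Empty suprema are zero. Every pair in $S$ belongs to exactly one of the sets $\cE_Q:=\cE_Q(S)$, and we call $Q$ \emph{its box}. The neighbours $A_e=S\cap B(p,|e|/10)$ of the first point of $e$ enter through three numbers:
\[
h_e=\sup_{p'\in A_e}\frac{|p'-p|}{|e|},\qquad
w_e=\sup_{p'\in A_e\setminus\{p\}}\Big(\frac{|e|}{|p'-p|}\wedge(1+u_e)^2\frac{|p'-p|}{|e|}\Big),\qquad
v_e=h_e\wedge\frac{E(A_e)}{|e|}.
\]
They satisfy $v_e\le h_e\le w_e\le1+u_e$. Put
\[
\Lambda_e=\phi_e^2\big\{(1-\phi_e)^2w_e(1+w_{\bar e})+(1-\phi_e)v_e+v_e^2\big\},
\]
with $\Lambda_e=0$ if $u_e=\infty$, and note that $\Lambda_e\lesssim\phi_e^2(1+u_e)^2\lesssim1$. Finally, define
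\begin{equation}\label{eq:J}
\cJ_\vt(S)=1+\min_{c\in[0,1]}\sum_Q\sup_{e\in\cE_Q}\big\{(\phi_e-c)^2+\Lambda_e\big\}.
\end{equation}

\begin{thm}\label{thm:info}
For every design $S$ and every $\vt\in\Theta$,
\[
1+I_\vt(S)\asymp\cJ_\vt(S).
\]
\end{thm}

The first term in \eqref{eq:J} measures the dispersion of the slopes, since increments of a single slope cannot distinguish $\vt$ from a scale factor. The term $\Lambda_e$ measures how the correlations between increments respond to $\vt$. Within it, $v_e$ accounts for many small spatial displacements acting together.

For estimation we need the lower bound in a form that allows mixtures.

\begin{prop}\label{prop:mix}
Let $\vt,\nu\in\Theta$ and $m_0>0$. Let $\mu$ be a probability measure on $\Theta$ with $\mu([\nu,\vt_+])\ge m_0$. Then, with a constant that also depends on $m_0$,
\[
\cJ_\nu(S)\lesssim1+\min_{\lambda\in\R}\Big\|\int\partial_vC_v\,\mu(dv)-\lambda C_\vt\Big\|_S^2 .
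\]
\end{prop}

In particular, $\cJ_\nu(S)\lesssim\cJ_\vt(S)$ for $\nu\le\vt$, so small diffusivities are the hardest to estimate.

\section{Parameter estimation}\label{sec:est}

Define the rate
\begin{equation}\label{eq:r}
r=r(S)=\min_{\nu\in\Theta}\big\{\nu-\vt_-+\cJ_\nu(S)^{-1/2}\big\}.
\end{equation}
If the order of $\cJ_\nu(S)$ does not depend on $\nu$, then simply $r\asymp\cJ_\nu(S)^{-1/2}$. The minimum is needed in general because $\phi_\nu$ depends exponentially on $1/\nu$.

Let $\nu$ be a minimizer. Cover $\Theta$ by $\Theta_0=[\vt_-,\nu]$ and the nonempty cells $\Theta_j=[\nu+(j-1)r,\nu+jr]\cap\Theta$, $j\ge1$. Let $[\rho_-,\rho_+]$ be the range of $\rho$ on $\mathcal H$ and put $\tilde X=C_{\vt_-}^{-1/2}X_S$. Let $\mathcal C_j$ be the convex hull of the covariance matrices of $\tilde X$ for $\rho\in[\rho_-,\rho_+]$ and $\vt\in\Theta_j$.

For $|j-k|\ge2$ fix a pair of points $\Sigma_{jk}\in\mathcal C_j$ and $\Sigma_{kj}\in\mathcal C_k$ at minimal Frobenius distance. Say that $k$ \emph{beats} $j$ if $\tilde X\tilde X^\top$ is at least as close to $\Sigma_{kj}$ as to $\Sigma_{jk}$. Let $\hat\jmath$ be the smallest minimizer of
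\[
L(j)=1\vee\max\{|k-j|:\ k\text{ beats }j\}.
\]
We take for $\hat\vt$ the midpoint of $\Theta_{\hat\jmath}$ and set $\hat\sigma^2=\hat\vt\,X_S^\top C_{\hat\vt}^{-1}X_S/n$.

\begin{thm}\label{thm:upper}
For every design $S$,
\[
\sup_{(\sigma^2,\vt)\in\mathcal H}\E\big[(\hat\sigma^2-\sigma^2)^2+(\hat\vt-\vt)^2\big]\lesssim r(S)^2 .
\]
\end{thm}

\section{Lower bounds}\label{sec:lower}

The rate \eqref{eq:r} cannot be improved on any design.

\begin{thm}\label{thm:lower}
There is a constant $c>0$ such that for every design $S$,
\[
\inf_{\tilde\vt}\sup_{(\sigma^2,\vt)\in\mathcal H}\P\big(|\tilde\vt-\vt|\ge c\,r(S)\big)\ge\frac14,
\]
where the infimum is over all estimators based on $X_S$. Hence the minimax mean squared error for $(\sigma^2,\vt)$ is of order $r(S)^2$.

For a finite set $S\subset[0,1]\times(0,1)$ without a margin, the lower bound holds with $r(S^\sharp)$ in place of $r(S)$. Here $S^\sharp$ is the union of $S$ and its reflections at $x=0$ and at $x=1$.
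\end{thm}

Definition \eqref{eq:J} also makes sense for an infinite set $K\subset\mathbb D$. Every term is monotone in the set, so monotone convergence and compactness in $c$ give $\cJ_\vt(K)=\sup_S\cJ_\vt(S)$, the supremum being over finite $S\subset K$. Let $P^K_{\sigma^2,\vt}$ be the law of $X$ restricted to $K$, and put
\[
\vt^*(K)=\inf\{\vt>0:\ \cJ_\vt(K)=\infty\}\in[0,\infty].
\]

\begin{thm}\label{thm:ident}
Let $K\subset\mathbb D$ be infinite, $\sigma^2>0$ and $0<\vt<\tilde\vt$.
\begin{enumerate}[(i)]
\item If $\tilde\vt>\vt^*(K)$, then $P^K_{\sigma^2,\vt}$ and $P^K_{\tilde\sigma^2,\tilde\vt}$ are singular for every $\tilde\sigma^2>0$.
\item If $\tilde\vt<\vt^*(K)$, then these laws are equivalent for exactly one value of $\tilde\sigma^2$.
\end{enumerate}
\end{thm}

\begin{rem}
As in \cite[Theorem 5.1]{HT}, the equation has no first or zero order term. We determine orders of magnitude and not sharp constants. For general sets that approach the spatial boundary, we do not claim that the bound with $S^\sharp$ is attained.
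\end{rem}

\section{Examples}\label{sec:ex}

We begin with sensors at arbitrary fixed locations.

\begin{cor}\label{cor:sensors}
Let $S=\{0,\frac1N,\dots,1\}\times\{y_0<\dots<y_M\}\subset\mathbb D$ with $M,N\ge1$, and put $\delta_k=y_k-y_{k-1}$. Then the minimax mean squared error is of order $1/(V\wedge W)$, where
\[
V=\sum_{k=1}^M(\delta_k^{-2}\wedge N),\qquad W=N+N\sum_{k=1}^M(1\wedge\sqrt N\delta_k).
\]
For the regular grid $y_k=b+k(1-2b)/M$ it is of order $1/(M^3\wedge N^{3/2})$, and this also holds for $b=0$.
\end{cor}

The last statement contains both parts of \cite[Theorem 5.1]{HT}. It has no logarithmic loss, allows irrational $b$ and applies to all estimators. The general statement shows that the loss for $M=o(\sqrt N)$ is caused by the placement of the sensors: the spacing $\delta_k=N^{-1/2}$ restores the parametric rate $1/\sqrt{MN}$.

\begin{ex}[A moving sensor]
Let $K\subset\mathbb D$ be the graph of a $\beta$-H\"older function on $[0,1]$, where $\beta>3/4$. It meets $O(\ell^{-2})$ boxes of size $\ell$. For short pairs $u_e\lesssim|e|^{4\beta-2}$, and
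\[
E(A_e)\lesssim\sum_{\ell\le|e|}(|e|/\ell)^2\ell^{4\beta-1}\lesssim|e|^{4\beta-1},
\]
with $\ell$ dyadic. Taking $c=1$ gives $\cJ_\vt(K)\lesssim\sum_{\ell\le1}\ell^{8\beta-6}<\infty$, so the parameters are never jointly identifiable. The exponent is sharp. Suppose that the function oscillates by an amount of order $|I|^{3/4}$ on every interval $I$. Then $\phi_e\to1$ as $|e|\to0$, so a finite sum would require $c=1$. For that value the dispersion term contributes $\gtrsim1$ at every scale, whence $\vt^*(K)=0$.
\end{ex}

\begin{ex}[A true logarithm]
Let $\tau=N^{-1/2}$ and $N^{-1/4}\le\eta\le1$, and observe at the points $(i/N,\frac12+(-1)^i\eta\tau)$, $i\le N$. About $N4^{-k}$ boxes of size $\asymp2^k\tau$ meet the design. Their pairs satisfy $u_e\lesssim4^{-k}\eta^2$. For $k$ larger than a constant they also satisfy $v_e\asymp1\wedge2^k\eta^2$. Hence $\cJ_\vt\asymp N\eta^4\log(2/\eta)$, whereas the dispersion term contributes only $O(N\eta^4)$. For $\eta=N^{-1/4}$ the minimax rate is $1/\sqrt{\log N}$.
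\end{ex}

\begin{ex}[A critical diffusivity]
For $a>0$ and large $k_0$, let $K$ consist of the points $p_k=(4^{-k}/(6a\log k),\frac12+2^{-k})$, $k\ge k_0$. For $l>k$ the pair $(p_k,p_l)$ has length $\asymp2^{-k}$ and slope at least $(2a+o(1))\log k$, with equality for $l=k+1$. Each scale has boundedly many boxes that contain a pair. So $\cJ_\vt(K)$ is finite if and only if a series $\sum_kk^{-a/\vt+o(1)}$ converges, and $\vt^*(K)=a$.
\end{ex}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Preliminaries}\label{sec:prelim}

Let $\mu$ be a probability measure on $\Theta$ and let $\vt\in\Theta$. By Proposition~\ref{prop:basic}(iii), there is a constant $c_\mu\asymp1$ such that $c_\mu\int\partial_v\gamma_v\,\mu(dv)=\gamma_\vt\cdot\varphi(x^2/|t|)$, where
\[
\varphi(u)=\frac{\int e^{-u/(4v)}\,m(dv)}{\Psi(u)},\qquad\Psi(u)=e^{-u/(4\vt)}+\sqrt{\frac{\pi u}{4\vt}}\operatorname{erf}\sqrt{\frac u{4\vt}},
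\]
and $m$ is the probability measure proportional to $v^{-1/2}\mu(dv)$. The function $\Psi$ is smooth and increasing on $[0,\infty)$, with $\Psi\asymp\sqrt{1+u}$ and $|\Psi^{(j)}|\lesssim(1+u)^{1/2-j}$. Therefore, for a large constant $u_0$,
\begin{equation}\label{eq:phi}
\varphi(0)=1,\qquad-\varphi'\asymp\varphi,\qquad|\varphi^{(j)}|\lesssim\varphi,\qquad\varphi''\asymp\varphi\ \text{ on }[u_0/2,\infty).
\end{equation}
The same holds for $\phi=\phi_\nu$. If $\mu([\nu,\vt_+])\ge m_0$, then $\phi\lesssim\varphi$, and integrating the derivatives gives
\begin{equation}\label{eq:compare}
|\phi(u)-\phi(u')|\lesssim|\varphi(u)-\varphi(u')|.
\end{equation}
Both comparisons are two-sided if $\mu=\delta_\vt$ and $\nu=\vt$. We write $\varphi_e=\varphi(u_e)$, and we also regard $\varphi$ as a kernel, evaluated at the slope of its two arguments. By \eqref{eq:phi},
\begin{equation}\label{eq:k}
1-\varphi_e=x_e^2\,k(t_e,x_e),\qquad1-\varphi_e\asymp1-\phi_e\asymp1\wedge u_e=x_e^2/|e|^2,
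\end{equation}
where $k$ is positive and smooth away from the origin and homogeneous of degree $-2$.

For $|\lambda|\lesssim1$ define $g=\gamma_\vt\cdot(\varphi-\lambda)$, with $g(0)=0$, and view it as the kernel $g(p-q)$. Then
\begin{equation}\label{eq:g}
\Big\|c_\mu\int\partial_vC_v\,\mu(dv)-\lambda C_\vt+\frac g4\Big\|_S\lesssim1 .
\end{equation}

The dilation $f\mapsto\ell^{-1/2}f(\ell^2t,\ell x)$ preserves $\|Df\|_{L^2}$, and its tensor square leaves $g$ unchanged. When working with one pair $e=(p,q)$, we always dilate so that $|e|=1$. We then write $\|\cdot\|_e$ for the norm of $H_{A_e}\otimes H_{A_{\bar e}}$. Smooth functions on $B(p,\frac14)\times B(q,\frac14)$ are bounded multipliers for this norm. This applies to $\gamma_\vt^{\pm1}$ and $k^{\pm1}$, so
\begin{equation}\label{eq:y}
y_e:=\|\varphi-\lambda\|_e\asymp\|g\|_e,\qquad|\varphi_e-\lambda|\lesssim y_e\lesssim1 .
\end{equation}
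On the first factor we use the bounded projections $T_0f=f(p)$ and $Tf=f-f(p)$, and the function $\xi=Tx$. On the second factor $T_0$, $T$ and $\xi'$ are defined in the same way with base point $q$.

Write $R\prec Q$ if $\ell_R\le\ell_Q$ and $R$ is within distance $10\ell_Q$ of $Q$. For nonnegative numbers $a_R$,
\begin{equation}\label{eq:sum}
\sum_Q\sum_{R\prec Q}\frac{\ell_R}{\ell_Q}\,a_R\lesssim\sum_Ra_R .
\end{equation}

We next describe how the slope changes when one endpoint moves. Let $|e|=1$, $u=u_e\in(0,\infty)$ and $\psi_e=\phi_e(1-\phi_e)$. For $p'\in A_e\setminus\{p\}$ put $f=(p',p)$, $h=|f|$ and $\alpha=|x_f/x_e|$. Call $p'$ \emph{aligned} if $\alpha\le1/4$ and $|t_f|\le2\alpha^2|t_e|$. For points of $A_{\bar e}$ the definition is the same with $\bar e$ in place of $e$.

\begin{lem}\label{lem:align}
\begin{enumerate}[(i)]
\item If $p'$ is not aligned, then $\psi_e(1+u)^5\lesssim|\phi_e-\phi_f|$.
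\item If $p'$ is aligned, then the slope $u'$ of $(p',q)$ satisfies $|u'-u|\ge hu/2$, and $u'>u$ if and only if $x_fx_e>0$. If in addition $u\ge2$, then $|x_e|=1$ and $\alpha=|x_f|=h$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $|t_f|>2\alpha^2|t_e|$, then $u_f<u/2$. By \eqref{eq:phi}, $\phi_f-\phi_e\ge\phi_e(e^{\delta u}-1)$ for a constant $\delta>0$, and the claim follows. If $\alpha>1/4$, then $|x_e|<4h<1$, so $|t_e|=1$ and $u=x_e^2<1$. Moreover $u_f\ge100x_f^2>6u$, which gives $\phi_e-\phi_f\gtrsim u\gtrsim\psi_e$.

(ii) We have $h\le\sqrt2\alpha$ and $u'/u=(1\pm\alpha)^2/(1+\theta)$, where $|\theta|\le2\alpha^2\le\alpha/2$ and the sign is that of $x_fx_e$. This ratio is at least $1+\alpha$ in the first case and at most $1-\alpha$ in the second. If $u\ge2$, then $u_f\ge u/2\ge1$, so both lengths are given by the spatial coordinate.
\end{proof}

\subsection{The upper bound for the information}\label{sec:up}

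Let $\mu=\delta_\vt$ and $\nu=\vt$. Let $c=\phi(u_*)$, $u_*\in[0,\infty]$, be a minimizer in \eqref{eq:J}, and put $\lambda=\varphi(u_*)$. Then $|\varphi_e-\lambda|\asymp|\phi_e-c|$. We prove that for every finite $S\subset[0,1]\times[-1,2]$,
\begin{equation}\label{eq:up}
\|g\|_S^2\lesssim\cJ_\vt(S).
\end{equation}
In view of \eqref{eq:g}, this gives $1+I_\vt(S)\lesssim\cJ_\vt(S)$. Let $\Xi_Q$ denote the summand in \eqref{eq:J}.

\emph{Step 1: Localization.} Take a Whitney cover of $\{(z,z'):z\ne z'\}$ by products $U\times U'$ of balls, cf.\ \cite[Chapter VI]{St}. The products have bounded overlap, and both diameters are comparable to, and at most one tenth of, the distance between $U$ and $U'$. Take a subordinate partition of unity that is uniformly smooth after dilation.

For each product that meets $S\times S$, let $A=S\cap U$ and $A'=S\cap U'$, and let $e=(p,q)\in A\times A'$ have minimal slope. Then $A\subset A_e$ and $A'\subset A_{\bar e}$. Glue the minimal extensions of $g|_{A\times A'}$ with the partition of unity. The result vanishes on the diagonal, so it extends $g|_{S\times S}$. The norm of $H\otimes H$ is an integral of squared derivatives. By bounded overlap, $\|g\|_S^2$ is therefore at most a constant times the sum of the terms $\|\varphi-\lambda\|^2_{H_A\otimes H_{A'}}$, each taken in the scale $|e|=1$.

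Each box is the box of $e$ or $\bar e$ for boundedly many products. By \eqref{eq:sum} it remains to show, with $Q$ the box of $e$, that
\begin{equation}\label{eq:local}
\|\varphi-\varphi_e\|^2_{H_A\otimes H_{A'}}\lesssim\Lambda_e+\Lambda_{\bar e}+\sum_{R\prec Q}\frac{\ell_R}{\ell_Q}\,\Xi_R .
\end{equation}
Put $u=u_e$. If $u=\infty$, the left side is zero.

\emph{Step 2: The case $u\le u_0$.} Here $\phi_e\asymp1$, and \eqref{eq:k} gives
\[
\varphi_e-\varphi=x_e^2\big(k-k(p-q)\big)+k\cdot\big(2x_e(\xi-\xi')+(\xi-\xi')^2\big).
\]
By Lemma~\ref{lem:sob}(ii), $\|k-k(p-q)\|_e^2\lesssim h_e+h_{\bar e}$. By parts (iii) and (i) of that lemma, $\|\xi\|_{H_{A_e}}^2\lesssim v_e$ and $\|\xi^2\|_{H_{A_e}}\lesssim v_e$, and likewise for $\xi'$. Hence the left side of \eqref{eq:local} is bounded by a constant times
\[
x_e^4(h_e+h_{\bar e})+x_e^2(v_e+v_{\bar e})+v_e^2+v_{\bar e}^2\lesssim\Lambda_e+\Lambda_{\bar e}.
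\]

\emph{Step 3: The case $u>u_0$.} Now $|x_e|=1$ and $|t_e|=\tau:=1/u$. Choose a maximal family $z_0=p,z_1,\dots$ in $A$ with mutual distances larger than $\tau$, and put $d_i=|z_i-p|$. Define $z_j'$ and $d_j'$ for $A'$ in the same way. Let $f_i(t,x)=f(z_i+(\tau^2t,\tau x))$, and for $\delta\ge0$ define the Hilbert norm
\[
\|f\|_{\mathcal X_\delta}^2=\sum_ie^{\delta d_i/\tau}\|f_i\|^2_{W^{4,2}(B(0,2))},
\]
where $W^{4,2}\subset C^2$ is the ordinary Sobolev space. Define $\mathcal X_\delta'$ from $A'$. Let $\theta_i$ be bump functions of scale $\tau$, supported in $B(z_i,2\tau)$, whose sum is one on $A$. The extension $\sum_i\theta_if$ shows that
\begin{equation}\label{eq:crude}
\|f\|_{H_A}\lesssim\tau^{-1/2}\|f\|_{\mathcal X_0}.
\end{equation}

Let $u'$ be the slope of a pair in $B(z_i,2\tau)\times B(z_j',2\tau)$. The spatial difference of such a pair is $\asymp1$, and minimality of $u$ gives $u'\ge u-C$. Differentiating the kernel $\varphi$ produces a factor $O(u')$ for each space derivative and $O(u'^2)$ for each time derivative. By \eqref{eq:phi}, the rescaled derivatives of $\varphi$ up to any fixed order are thus
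\begin{equation}\label{eq:deriv}
\lesssim\varphi_e\,e^{-\delta_0(u'-u)}
\end{equation}
for a constant $\delta_0>0$.

Suppose first that a point of $A$ or $A'$ at distance $h>\tau$ from its base point is not aligned, and let $f$ be the pair formed by the two points. There are $O(\tau^{-3})$ indices $i$ and as many indices $j$. So \eqref{eq:crude}, \eqref{eq:deriv} and Lemma~\ref{lem:align}(i) bound the left side of \eqref{eq:local} by a constant times
\[
u^8\phi_e^2\lesssim u^{-2}(\phi_e-\phi_f)^2\lesssim(\phi_e-c)^2+h(\phi_f-c)^2 .
\]
This proves \eqref{eq:local} in that case.

Suppose now that all such points are aligned. By Lemma~\ref{lem:align}(ii) and minimality of $u$, moving from $p$ to $z_i$ increases the spatial distance to $q$ by $d_i$. It changes the time coordinate by at most $2d_i^2\tau\le d_i\tau/5$. The same holds for $z_j'$. With $d=d_i+d_j'$ we obtain
\[
u'\ge u\,\frac{(1+d-4\tau)^2}{1+d/5+8\tau}\ge u+\frac d\tau-C .
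\]
Hence \eqref{eq:deriv} gives $\|\varphi\|_{\mathcal X_\delta\otimes\mathcal X_\delta'}\lesssim\varphi_e$ for $\delta=\delta_0$. We claim that
\begin{equation}\label{eq:T}
\|Tf\|_{H_A}^2\lesssim w_e\|f\|_{\mathcal X_\delta}^2 .
\end{equation}
Among the distances from $p$ to points of $A$, let $h_-$ be the largest one not exceeding $\tau$ and $h_+$ the smallest one exceeding $\tau$. Then $w_e\gtrsim h_-/\tau^2+1/h_+$. If $h_+\le10\tau$, the claim follows from \eqref{eq:crude}. Otherwise let $\chi_s$ be a cutoff of scale $s$, equal to one on $B(p,s)$ and supported in $B(p,2s)$. Then $Tf$ is the restriction to $A$ of
\[
\chi_{h_-}\cdot(f-f(p))+\sum_{i\ge1}\theta_if-(1-\chi_{h_+/2})\chi_1f(p).
\]
The first term is omitted if $h_-=0$, and the last two if $h_+$ does not exist. For $\|f\|_{\mathcal X_\delta}=1$ the three squared norms are $O(h_-/\tau^2)$ by Lemma~\ref{lem:sob}(ii), $O(\tau^{-1}e^{-\delta h_+/\tau})$ and $O(1/h_+)$. This proves \eqref{eq:T}.

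Finally, $\varphi-\varphi_e=(T\otimes T+T\otimes T_0+T_0\otimes T)\varphi$, and operator norms multiply under Hilbert tensor products. So the left side of \eqref{eq:local} is $\lesssim\phi_e^2(w_ew_{\bar e}+w_e+w_{\bar e})\lesssim\Lambda_e+\Lambda_{\bar e}$. \qed

\subsection{The lower bound for the information}

We prove Proposition~\ref{prop:mix}. The choice $\mu=\delta_\vt$, $\nu=\vt$ then completes the proof of Theorem~\ref{thm:info}.

Measure the kernel $c_\mu\int\partial_vC_v\,\mu(dv)-\lambda C_\vt$ in the Frobenius norm of Proposition~\ref{prop:basic}(ii), and let $\lambda$ be the minimizer. It is a normalized trace and hence bounded, by part (i). Parts (i) and (ii), together with \eqref{eq:g}, also show that $g$ has bounded operator norm as a bilinear form on the dual of $H_S$. It suffices to prove $\cJ_\nu(S)\lesssim1+\|g\|_S^2$.

Let $\cQ$ be the family of boxes of size at most one that meet $S$. From now on all sums over boxes run over $\cQ$. Put
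\[
y_Q=\sup_{e\in\cE_Q}y_e,\qquad Y=\sum_Qy_Q^2<\infty,\qquad\eps=|1-\lambda| .
\]
Let $\varphi(u_*)$ be the point of $[0,1]$ closest to $\lambda$, and put $c=\phi(u_*)$. By \eqref{eq:compare} and \eqref{eq:y},
\begin{equation}\label{eq:disp}
|\phi_e-c|\lesssim y_e .
\end{equation}
Step 1 shows that $Y\lesssim1+\|g\|_S^2$. The remaining steps show that the sum in \eqref{eq:J}, for this $c$, is $O(Y)$.

\emph{Step 1: The local norms are summable.} Let $B_Q$ and $\eta_Q$ be as in Lemma~\ref{lem:hardy}. By \eqref{eq:k}, $\|(x-x')^2\|_e\asymp\|1-\varphi\|_e\lesssim y_e+\eps$. The lemma therefore gives
\begin{equation}\label{eq:yB}
y_Q\lesssim\eta_Q+|B_Q|(y_Q+\eps).
\end{equation}
We first bound $\eps^2\sum_QB_Q^2$, assuming $\eps>0$. Call $Q$ \emph{bad} if $|\varphi_e-\lambda|>\eps/2$ for some $e\in\cE_Q$. Bad boxes have $\eps\lesssim y_Q$. The pairs of all other boxes satisfy $|x_e|\asymp\sqrt\eps\,|e|$, by \eqref{eq:k}.

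Say that $Q\subset P$ is \emph{linked} to $P$ if no box $R$ with $Q\subset R\subsetneq P$ is bad. Then $O(2^j)$ boxes of size $\ell=2^{-j}\ell_P$ are linked to $P$. To see this, pick a point of $S$ in each of them, and pass to a fixed proportion of these points with mutual distances larger than $\ell$. The box of any pair of the remaining points is not bad. So their spatial coordinates are separated by $\gtrsim\sqrt\eps\,\ell$ and lie in an interval of length $\lesssim\sqrt\eps\,\ell_P$.

Iterate Lemma~\ref{lem:hardy}(ii) upwards from $Q$ until a bad box or a box of size one is reached. This gives
\[
|B_Q|\lesssim\sum_{P:\ Q\text{ linked to }P}\frac{\ell_Q}{\ell_P}\big(\eta_P+|B_P|\1_{\{P\text{ bad or }\ell_P=1\}}\big).
\]
Since $\sum_j2^{-j}2^{j/2}<\infty$, Minkowski's inequality yields $\sum_QB_Q^2\lesssim1+\|g\|_S^2+\sum_{P\text{ bad}}B_P^2$. Inserting this into \eqref{eq:yB}, we find
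\[
Y\le C\Big(1+\|g\|_S^2+\sum_QB_Q^2y_Q^2\Big).
\]
Fix $\delta$ with $C\delta^2=1/2$, and $J$ with $2^{-J}\sup_Q|B_Q|\le\delta/2$. If $|B_Q|>\delta$, then either $\ell_Q>2^{-J}$ or one of the $J$ nearest ancestors $P$ of $Q$ has $\eta_P\gtrsim\delta$. So there are $O(1+\|g\|_S^2)$ such boxes, and each has $B_Q^2y_Q^2\lesssim1$. The other boxes contribute at most $Y/2$ to the right side. Hence $Y\lesssim1+\|g\|_S^2$.

\emph{Step 2: The terms with $w_e$.} We show that for $e\in\cE_Q$,
\begin{equation}\label{eq:w}
\psi_e^2\,w_e(1+w_{\bar e})\lesssim\sum_{R\prec Q}\frac{\ell_R}{\ell_Q}\,y_R^2 .
\end{equation}
We may assume that $u=u_e\in(0,\infty)$ and $w_e>0$. Let $p'$ attain $w_e$ and put $h=|p'-p|$. If $p'$ is not aligned, then $w_e(1+w_{\bar e})\lesssim(1+u)^3h$. By Lemma~\ref{lem:align}(i) and \eqref{eq:disp}, the left side of \eqref{eq:w} is then $\lesssim h(y_e^2+y_{(p',p)}^2)$, as required.

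If $p'$ is aligned, then Lemmas~\ref{lem:sob}(i) and \ref{lem:align}(ii) give
\[
\sqrt h\,y_e\gtrsim|\varphi(u')-\varphi(u)|\gtrsim\varphi_e\,(1\wedge hu)\gtrsim\psi_e\,\big(1\wedge h(1+u)\big),
\]
that is, $\psi_e^2w_e\lesssim y_e^2$. Since $w_{\bar e}\le1+u$, it remains to bound $\psi_e^2w_ew_{\bar e}$ for $u$ larger than a constant. Let $q'$ attain $w_{\bar e}$ and put $h'=|q'-q|$. If $q'$ is not aligned, we argue as for $p'$. Otherwise, the slope of the pair $(p+s(p'-p),\,q+s'(q'-q))$, for $s,s'\in[0,1]$, is
\[
U(s,s')=u\,\frac{(1\pm sh\pm s'h')^2}{1+s\theta+s'\theta'},\qquad|\theta|\le\frac h5,\quad|\theta'|\le\frac{h'}5 .
\]
Thus $|\partial_sU|\asymp hu$, $|\partial_{s'}U|\asymp h'u$ and $|\partial_s\partial_{s'}U|\lesssim hh'u$. By \eqref{eq:phi}, for large $u$ the derivative $\partial_s\partial_{s'}\varphi(U)$ has constant sign and modulus $\asymp hh'u^2\varphi(U)$. Moreover, $\varphi(U)\asymp\varphi_e$ for $s\le1/(hu)$ and $s'\le1/(h'u)$. So the mixed difference of $\varphi$ over $\{p,p'\}\times\{q,q'\}$ has modulus $\gtrsim\varphi_e(1\wedge hu)(1\wedge h'u)$. By Lemma~\ref{lem:sob}(i) it is also $\lesssim\sqrt{hh'}\,y_e$. This proves \eqref{eq:w}.

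By \eqref{eq:sum}, \eqref{eq:disp} and \eqref{eq:w}, all terms of \eqref{eq:J} without $v_e$ sum to $O(Y)$. If $c\le1/2$, then $\phi_e\lesssim\psi_e+|\phi_e-c|$. The terms with $v_e$ are then at most $2\phi_e^2h_e\lesssim\psi_e^2w_e+y_e^2$, and the proof is complete.

From now on let $c>1/2$. The terms with $v_e$ are at most $\psi_e^2h_e+2v_e^2/h_e$, where $0/0=0$. So it remains to show that
\begin{equation}\label{eq:v}
\sum_Q\sup_{e\in\cE_Q}\frac{v_e^2}{h_e}\lesssim Y .
\end{equation}
Call $R\in\cQ$ \emph{dense} if every point of $R$ is within distance $\ell_R/100$ of $S$. Put
\[
h_R=\sup_{e\in\cE_R}h_e,\qquad\pi_R=y_R^2+\eps^2h_R+\1_{\{R\text{ dense}\}}.
\]
A dense box contains two pairs of length $\asymp\ell_R$, one with slope below $1$ and one with slope above $2$. One of them has $y_e\gtrsim1$, so there are $O(Y)$ dense boxes. Since $c>1/2$, we also have $\eps\lesssim1-\phi_e+y_e\lesssim\psi_e+y_e$, and hence $\eps^2h_e\lesssim\psi_e^2w_e+y_e^2$. Consequently,
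\begin{equation}\label{eq:pi}
\sum_R\pi_R\lesssim Y .
\end{equation}

\emph{Step 3: Conductances.} Put
\[
\beta_R=\sup_{f\in\cE_R}\frac{x_f^2}{|f|^2},\qquad a_P=\sum_{R\subset P}\frac{\ell_R}{\ell_P}\,\beta_R .
\]
By \eqref{eq:k}, $\beta_R\lesssim\eps+y_R$. Set $\kappa_R=0$ if $R$ is dense, misses $S$, or is so small that no box inside it has a pair. For the other boxes define recursively
\[
\kappa_R=\beta_R+\frac12\sum_{R'\text{ child of }R}\frac{\kappa_{R'}}{1+\kappa_{R'}}\le5 .
\]
Let $e=(p,q)$ with $p\in P$ and $|e|\ge70\ell_P$. We claim that
\begin{equation}\label{eq:cap}
\kappa_P\,\ell_P/|e|\lesssim\|\xi\|^2_{H_{A_e}} .
\end{equation}
Let $|e|=1$, and let $f\in H$ extend $\xi|_{A_e}$. Put $\zeta_R=1-s_R(f)$, where $s_R(f)$ is the average of $\partial_xf$ over $R$ defined in the appendix. Let $R\subset P$ meet $S$ and not be dense. Both points of any $e'\in\cE_R$ lie in $A_e$, so the increment of $f-\Pi_Rf$ along $e'$ equals $x_{e'}\zeta_R$. The rescaled Lemma~\ref{lem:sob}(iv) gives
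\begin{equation}\label{eq:energy}
\ell_R\beta_R\zeta_R^2+\sum_{R'\text{ child of }R}\ell_{R'}(\zeta_{R'}-\zeta_R)^2\lesssim\ell_R^3\Big(\ell_R^{-3}\int_{R^*}|Df|^{7/4}\Big)^{8/7}.
\end{equation}
Each such $R^*$ contains a ball of radius $\ell_R/200$ on which the distance to $S$ is $\asymp\ell_R$. These balls have bounded overlap. By the maximal theorem in $L^{8/7}$, applied to $|Df|^{7/4}$, the right sides of \eqref{eq:energy} sum to $O(\|f\|_H^2)$.

The left sides sum to at least $\kappa_P\ell_P\zeta_P^2$. This follows by induction over the tree from $\min_{\zeta'}\{(\zeta'-\zeta)^2+\kappa\zeta'^2\}=\kappa\zeta^2/(1+\kappa)$. Also $\ell_P(1-\zeta_P)^2\lesssim\|f\|_H^2$ by \eqref{eq:gram}. Since $\kappa_P\le5$, the two bounds give \eqref{eq:cap}.

Next, by \eqref{eq:k}, $(x-x')^2=(1-\lambda)k^{-1}-(\varphi-\lambda)k^{-1}$. Apply $T\otimes T$ to this identity. The left side becomes $-2\xi\otimes\xi'$, and Lemma~\ref{lem:sob}(ii) bounds the first term on the right. Thus
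\begin{equation}\label{eq:prod}
\|\xi\|^2_{H_{A_e}}\|\xi'\|^2_{H_{A_{\bar e}}}\lesssim\eps^2h_e+y_e^2 .
\end{equation}

\emph{Step 4: A bound for $a_P$.} Fix a large integer $J$. Let $\mathcal D_j$ be the family of boxes of $\cQ$ inside $P$ with size $2^{-j}\ell_P$. The recursion gives
\[
\kappa_P\le\sum_{j<J}\sum_{R\in\mathcal D_j}\beta_R+2^{-J}\sum_{R\in\mathcal D_J}\kappa_R .
\]
Square this inequality, and consider the products $\kappa_R\kappa_{R'}$ with $R,R'\in\mathcal D_J$. Those with $R$ and $R'$ within distance $70\ell_R$ sum to at most $C\sum_{\mathcal D_J}\kappa_R^2$, where $C$ does not depend on $J$. For the others choose $e\in(S\cap R)\times(S\cap R')$. Its box $Q$ satisfies $R\subset Q\subset P$, and \eqref{eq:cap} and \eqref{eq:prod} give $\kappa_R\kappa_{R'}\lesssim4^J\pi_Q$. Hence
\[
\kappa_P^2\le C_J\Big(\eps^2+\sum_{j\le J}\sum_{R\in\mathcal D_j}\pi_R\Big)+C4^{-J}\sum_{R\in\mathcal D_J}\kappa_R^2 .
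\]
Choose $J$ with $C4^{-J}\le2^{-3J/2}$ and iterate. This yields
\begin{equation}\label{eq:kappa}
\kappa_P^2\lesssim\sum_{R\subset P}(\ell_R/\ell_P)^{3/2}(\eps^2+\pi_R).
\end{equation}

We have $a_R=\beta_R+\frac12\sum_{R'}a_{R'}$, with the sum over the children, and $\kappa-\kappa/(1+\kappa)\le\kappa^2$. The differences $d_R=a_R-\kappa_R\ge0$ therefore satisfy
\[
d_R\le\frac12\sum_{R'}(d_{R'}+\kappa_{R'}^2)+21\cdot\1_{\{R\text{ dense}\}}.
\]
Iterate this inequality, and use $(1\wedge a_P)^2\le2\kappa_P^2+2d_P$ and \eqref{eq:kappa}. We obtain
\begin{equation}\label{eq:a1}
(1\wedge a_P)^2\lesssim\sum_{R\subset P}\frac{\ell_R}{\ell_P}(\eps^2+\pi_R).
\end{equation}
The term with $\eps^2$ is controlled by the counting estimate
\begin{equation}\label{eq:count}
\sum_{R\subset P}\ell_R\lesssim\ell_P+\sum_{R\subset P}\ell_Rh_R .
\end{equation}
To prove it, fix a new integer $J$. Suppose that $R\in\cQ$ has $h_{R'}\le2^{-J}$ for all $R'\subset R$ of size at least $2^{-J-2}\ell_R$. We claim that $S\cap R$ then meets at most $C_0$ boxes of size $2^{-J}\ell_R$, with $C_0$ independent of $J$. This is clear if the diameter $d$ of $S\cap R$ is at most $2^{-J}\ell_R$. Otherwise each $p\in S\cap R$ has a partner in $S\cap R$ at distance at least $d/2$, and therefore $S\cap B(p,d/20)\subset B(p,2^{-J}\ell_R)$. Boundedly many of the balls $B(p,d/20)$ cover $S\cap R$, which proves the claim.

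If the supposition fails, the number of boxes is at most $8^J\le16^Jh_{R'}$ for one of the boxes $R'$. The left side $\Sigma$ of \eqref{eq:count} is finite, and we have shown that
\[
\Sigma\le C_J\ell_P+C_02^{-J}\Sigma+C_J\sum_{R\subset P}\ell_Rh_R .
\]
For large $J$ this gives \eqref{eq:count}. Together with \eqref{eq:a1},
\begin{equation}\label{eq:a2}
(1\wedge a_P)^2\lesssim\eps^2+\sum_{R\subset P}\frac{\ell_R}{\ell_P}\,\pi_R .
\end{equation}

\emph{Step 5: Conclusion.} Let $e\in\cE_Q$ with $h_e>0$. Cover $A_e$ by boundedly many boxes $P\in\cQ$ with $2h_e|e|\le\ell_P<4h_e|e|$. The box of any pair in $A_e$ lies inside one of them. So $E(A_e)\le2\sum_P\ell_Pa_P$, and $v_e/h_e\lesssim\max_P(1\wedge a_P)$. By \eqref{eq:a2},
\[
\frac{v_e^2}{h_e}\lesssim\eps^2h_e+\sum_{R\prec Q}\frac{\ell_R}{\ell_Q}\,\pi_R .
\]
Now \eqref{eq:sum} and \eqref{eq:pi} give \eqref{eq:v}. \qed

\subsection{Proof for the estimator}

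\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Proposition~\ref{prop:basic}(i),
\[
|\hat\sigma^2-\sigma^2|\lesssim|\chi-1|+\chi\,|\hat\vt-\vt|\lesssim|\chi-1|+|\hat\vt-\vt|,
\]
where $n\chi=X_S^\top C_\vt^{-1}X_S/\rho$ is chi-squared with $n$ degrees of freedom. Theorem~\ref{thm:info} gives $r^{-2}\le\cJ_\nu\lesssim n$. So it suffices to bound the risk of $\hat\vt$, and we may assume that $r$ is smaller than a suitable constant.

Let $k\ge j+2$, and let $\vt_0$ be the right endpoint of $\Theta_j$. Before the normalization by $C_{\vt_-}^{-1/2}$, points of $\mathcal C_j$ and $\mathcal C_k$ have the form $\int C_v\,m_j(dv)$ and $\int C_v\,m_k(dv)$. Here $m_j$ and $m_k$ are measures on $\Theta_j$ and $\Theta_k$ with total masses in $[\rho_-,\rho_+]$. Up to a multiple of $C_{\vt_0}$, their difference is $\int\omega(v)\,\partial_vC_v\,dv$, where
\[
\omega(v)=m_j([\vt_-,v])\ \text{ for }v<\vt_0,\qquad\omega(v)=m_k([v,\vt_+])\ \text{ for }v>\vt_0 .
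\]
We have $0\le\omega\le\rho_+$. Also $\omega\ge\rho_-$ between the two cells, on an interval of length $(k-j-1)r$ to the right of $\nu$. Since $\nu-\vt_-\le r$, Proposition~\ref{prop:mix} applies to the normalized measure $\omega(v)dv$ with a fixed $m_0$. As $\cJ_\nu\ge r^{-2}$ is large, we conclude that
\[
\|\Sigma_{kj}-\Sigma_{jk}\|_F\gtrsim(k-j)\,r\,\cJ_\nu^{1/2}\ge k-j .
\]

Now let $\vt\in\Theta_j$, and let $k$ be any index with $|k-j|\ge2$. Let $\Sigma\in\mathcal C_j$ be the covariance of $\tilde X$, and let $A$ be the unit vector in the direction of $\Sigma_{kj}-\Sigma_{jk}$. By convexity, $\langle A,\Sigma-\Sigma_{jk}\rangle\le0$. So $k$ can beat $j$ only if $\langle A,\tilde X\tilde X^\top-\Sigma\rangle\gtrsim|k-j|$. This centered Gaussian quadratic form has a bounded fourth moment, because $\Sigma$ has bounded spectral norm. Hence $\P(k\text{ beats }j)\lesssim|k-j|^{-4}$, and $\E L(j)^2\lesssim1$.

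If $|\hat\jmath-j|\ge2$, then one of the two indices beats the other. Thus $|\hat\jmath-j|\le L(j)\vee L(\hat\jmath)=L(j)$ in every case, and $\E(\hat\vt-\vt)^2\lesssim r^2$.
\end{proof}

\subsection{Proofs of the lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\lambda_\vt$ be the minimizer in \eqref{eq:I}, so that $|\lambda_\vt|\le1/\vt$. Consider the curve $\rho(\vt)=\rho(\vt_0)\exp(-\int_{\vt_0}^\vt\lambda_v\,dv)$. Its covariance has the derivative $\rho(\vt)(\partial_\vt C_\vt-\lambda_\vt C_\vt)$. By Proposition~\ref{prop:basic}(i), for $\vt_0<\vt_1$ in $\Theta$,
\begin{equation}\label{eq:curve}
\big\|C_{\vt_0}^{-1/2}\big(\rho(\vt_1)C_{\vt_1}-\rho(\vt_0)C_{\vt_0}\big)C_{\vt_0}^{-1/2}\big\|_F\lesssim\rho(\vt_0)\int_{\vt_0}^{\vt_1}\sqrt{I_v(S)}\,dv .
\end{equation}
Start at $\vt_0=\vt_-$ with $\sigma^2$ in the middle of its range, and take $\vt_1=\vt_-+\delta r$ for a small constant $\delta$. Since $r\le1$, the curve stays in $\mathcal H$. By \eqref{eq:r}, $\cJ_v\le4r^{-2}$ for $v\in[\vt_0,\vt_1]$. So Theorem~\ref{thm:info} shows that the right side of \eqref{eq:curve} is $O(\delta)$. The Kullback--Leibler divergence of the two Gaussian laws is therefore $O(\delta^2)$, and the two-point method \cite[Theorem 2.2]{Ts} gives the first claim.

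For the second claim we only need $I_\vt(S)\lesssim\cJ_\vt(S^\sharp)$. Let $\iota_0$ and $\iota_1$ be the two reflections. By \eqref{eq:up}, there is a $\lambda\in[0,1]$ for which $g|_{S^\sharp\times S^\sharp}$ has an extension $G$ with $\|G\|_{H\otimes H}^2\lesssim\cJ_\vt(S^\sharp)$. The method of images, as in the proof of Proposition~\ref{prop:basic} below, shows that $K=c_\mu\partial_\vt C_\vt-\lambda C_\vt$ equals
\[
-\tfrac14\big\{g(p-q)-g(p-\iota_0q)-g(p-\iota_1q)\big\}
\]
plus a function that is smooth on the closed strip.

Use a smooth partition of unity in $(x,x')\in[0,1]^2$ subordinate to the sets $\{x\ne x'\}$, $\{x,x'<0.9\}$ and $\{x,x'>0.1\}$. On the first set $K$ is smooth. On the second set $g(p-\iota_1q)$ is smooth, and we replace $g(p-q)-g(p-\iota_0q)$ by
\[
\tfrac12\big\{G(p,q)-G(\iota_0p,q)-G(p,\iota_0q)+G(\iota_0p,\iota_0q)\big\}.
\]
This has the same values on $S\times S$, and it also vanishes for $xx'=0$. The third set is symmetric to the second. After a cutoff in time we obtain an extension of $K|_{S\times S}$ that vanishes on the spatial boundary in each variable and has squared norm $O(\cJ_\vt(S^\sharp))$. It lies in the tensor square of the reproducing kernel Hilbert space of $C_\vt$, so its norm bounds \eqref{eq:I}.
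\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ident}]
Choose $\Theta$ large enough to contain all values that occur. The two covariances are comparable as quadratic forms. By the Feldman--H\'ajek theorem \cite[Chapter III]{IR}, the laws are equivalent if $\|\tilde\rho C_{\tilde\vt}-\rho C_\vt\|_S$ is bounded over finite $S\subset K$, and singular otherwise.

(i) Choose $\nu<\tilde\vt$ with $\cJ_\nu(K)=\infty$. We have
\[
\tilde\rho C_{\tilde\vt}-\rho C_\vt=\tilde\rho\int_\vt^{\tilde\vt}\partial_vC_v\,dv+(\tilde\rho-\rho)C_\vt .
\]
Proposition~\ref{prop:mix}, with $\mu$ uniform on $[\vt,\tilde\vt]$, shows that the norms are unbounded.

(ii) For $v\le\tilde\vt$ we have $I_v(S)\lesssim\cJ_v(S)\lesssim\cJ_{\tilde\vt}(K)<\infty$. By \eqref{eq:curve}, each finite $S\subset K$ has a value $\rho_S$ in a fixed compact subset of $(0,\infty)$ with $\|\rho_SC_{\tilde\vt}-\rho C_\vt\|_S\le C$. The norm increases with $S$. So a cluster point $\tilde\rho$ of the net $(\rho_S)$ satisfies this bound for all $S$, which gives equivalence. The value $\tilde\rho$ is unique because $\|C_{\tilde\vt}\|_S^2\asymp n$ is unbounded.
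\end{proof}

\subsection{Proofs for Sections \ref{sec:prop} and \ref{sec:ex}}

\begin{proof}[Proof of Proposition~\ref{prop:basic}]
Part (i) follows from \eqref{eq:cov}, since $|\vt\,\partial_\vt\log(\vt/(\omega^2+\vt^2a))|\le1$ for $a>0$.

The same formula shows that the reproducing kernel Hilbert space of $C_\vt$ on $\R\times[0,1]$ consists of the functions with zero boundary values and finite squared norm $\vt^{-1}\|\partial_tf\|_{L^2}^2+\vt\|\partial_x^2f\|_{L^2}^2$. The number $f^\top C_\vt^{-1}f$ is the minimal squared norm of an extension in this space. A cutoff in $x$ that equals one on $[b,1-b]$ gives (ii).

For (iii), let $P_s(x)=(4\pi s)^{-1/2}e^{-x^2/(4s)}$, and let $P_s^D$ be the Dirichlet heat kernel. Summing the series \eqref{eq:cov} gives
\[
C_\vt=\frac{x\wedge x'-xx'}2-\frac12\int_0^{\vt|t-t'|}P^D_s(x,x')\,ds,\qquad\text{while}\qquad\gamma_\vt(t,x)=|x|+2\int_0^{\vt|t|}P_s(x)\,ds .
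\]
By the method of images, $P_s^D(x,x')=\sum_{j\in\mathbb Z}\{P_s(x-x'+2j)-P_s(x+x'+2j)\}$. For interior points, all terms except $P_s(x-x')$ are smooth and vanish to infinite order at $s=0$. The claim follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sensors}]
We show that $\cJ_\vt\asymp V\wedge W$ for all $\vt\in\Theta$; note that $V,W\ge1$. Put $\tau=N^{-1/2}$. The sensors meet $\asymp W/N$ dyadic intervals of length $\asymp\tau$. Recall that every summand of \eqref{eq:J} is $O(1)$.

If $c\le1/2$, the time increments over one step contribute $\gtrsim1$ in $\gtrsim W$ boxes. If $c\ge1/2$, the space increments over the $k$th gap contribute $\gtrsim1$ in $\gtrsim\delta_k^{-2}\wedge N$ boxes, and different gaps use different boxes. Hence $\cJ_\vt\gtrsim V\wedge W$.

Pairs shorter than $\tau$ have infinite slope. So for $c=0$ only boxes of size at least $\tau/2$ contribute, and there are $O(W)$ of them.

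Now take $c=1$. A box of size $\ell$ contributes only if there is a gap $\delta_k\lesssim\ell$ within distance $O(\ell)$. This leaves $O(V)$ boxes of size at least $\tau/2$. For a contributing box of smaller size $\ell$, the nearby gaps with $\delta_k\le2\ell$ have total length at least $\ell$. The number of such boxes is therefore
\[
\lesssim N\sum_k\ \sum_{\delta_k/2\le\ell<\tau/2}\frac{\delta_k}\ell\lesssim N\,\#\{k:\delta_k<\tau\}\le V .
\]
Thus $\cJ_\vt\lesssim V\wedge W$, and Theorems~\ref{thm:upper} and \ref{thm:lower} give the first claim.

For the regular grid, $V\wedge W\asymp M^3\wedge MN\wedge N^{3/2}=M^3\wedge N^{3/2}$. If $b=0$, the upper bound follows by discarding the sensors outside $[\frac14,\frac34]$. For the lower bound, $S^\sharp$ is contained in a regular grid on $[-1,2]$, to which the same computation applies.
\end{proof}

\appendix
\section{Auxiliary results}

\subsection{Estimates in the parabolic Sobolev space}

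Let $H^s$ be the space with squared norm $\int(1+|\zeta|)^{2s}|\hat f(\zeta)|^2d\zeta$, where $|\zeta|$ is the parabolic norm. Then $H=H^2$. A ball of radius $\ell$ has volume $\asymp\ell^3$.

For a box $Q$ with center $z_Q=(t_Q,x_Q)$ put $Q^*=B(z_Q,6\ell_Q)$. Let $\omega_Q$ be a fixed smooth symmetric probability density, rescaled to have support in $Q$, and define
\[
s_Q(f)=\int\omega_Q\,\partial_xf,\qquad\Pi_Qf=\int\omega_Qf+(x-x_Q)\,s_Q(f).
\]
For $\ell_Q\le\ell_R$, the inner products in the dual of $H$ satisfy
\begin{equation}\label{eq:gram}
\big|\langle\ell_Q^{1/2}s_Q,\ell_R^{1/2}s_R\rangle\big|\lesssim\sqrt{\ell_Q\ell_R}\int|\zeta|^{-2}|\hat\omega_R(\zeta)|\,d\zeta\lesssim\sqrt{\ell_Q/\ell_R}.
\end{equation}
If $\ell_Q=1$, let $\mathcal Nf=\chi\cdot(f-\Pi_Qf)$, where $\chi$ is a cutoff supported in $Q^*$ and equal to one on $B(z_Q,4)$.

\begin{lem}\label{lem:sob}
\begin{enumerate}[(i)]
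\item We have $\|f\|_\infty\lesssim\|f\|_{H^{7/4}}$ and $|f(z)-f(z')|\lesssim|z-z'|^{1/2}\|f\|_H$. For a kernel $\Gamma$,
\[
\|z\mapsto\Gamma(z,z)\|_H\lesssim\|\Gamma\|_{H\otimes H^{7/4}}+\|\Gamma\|_{H^{7/4}\otimes H}.
\]
In particular, $H$ is an algebra.
\item Let $h\le\tau\le1$. Suppose that $|\partial_xf|\le\tau^{-1}$ and $|Df|\le\tau^{-2}$ on $B(p,2h)$. Then $\|\chi_h\cdot(f-f(p))\|_H\lesssim\sqrt h/\tau$, with $\chi_h$ as in Section~\ref{sec:up}.
\item If $A\subset B(p,h)$ is finite, $p\in A$ and $h\le1$, then $\xi=Tx$ satisfies $\|\xi\|_{H_A}^2\lesssim h\wedge E(A)$.
\item If $\ell_Q=1$, then $\|\mathcal Nf\|_H\lesssim\|Df\|_{L^2(Q^*)}$ and $\|\mathcal Nf\|_{H^{7/4}}\lesssim\|Df\|_{L^{7/4}(Q^*)}$.
\end{enumerate}
\end{lem}

With $\tau=1$, part (ii) says that $T$ has norm $O(\sqrt h)$ from $W^{4,2}$ to $H_A$. This is the form in which it is applied to smooth kernels.

\begin{proof}
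(i) The first two bounds follow from the Cauchy--Schwarz inequality, since $\int(1+|\zeta|)^{-7/2}d\zeta<\infty$ and $\int(1\wedge|\zeta|^2|z|^2)|\zeta|^{-4}d\zeta\lesssim|z|$. The Fourier transform of the diagonal restriction is a constant times $\int\hat\Gamma(\zeta-\zeta',\zeta')\,d\zeta'$. Use $(1+|\zeta|)^2\lesssim(1+|\zeta-\zeta'|)^2+(1+|\zeta'|)^2$, and apply the Cauchy--Schwarz inequality to each of the two terms.

(ii) The function and its derivatives $D$ are $O(1/(h\tau))$, on a set of volume $O(h^3)$.

(iii) The bound by $h$ follows from (ii). For the other bound take a Whitney cover of $\R^2\setminus A$ by balls $U$ of radius $\ell_U$, with partition of unity $\theta_U$. Put $f=\sum_U\theta_U\,\xi(p_U)$, where $p_U\in A$ is a point nearest to $U$. Then $f$ is constant near each point of $A$, extends $\xi$, and is bounded by $\max_A|\xi|\lesssim E(A)^{1/2}$. Moreover, $\int_U|Df|^2\lesssim\ell_U^{-1}\max x_e^2$, where the maximum is over pairs of $A$ within distance $O(\ell_U)$ of $U$. A box $R$ is the box of such a pair only for boundedly many balls $U$ of each size $\ell_U\gtrsim\ell_R$. The sum of $\ell_U^{-1}$ over these balls is $O(\ell_R^{-1})$. Hence $\|Df\|_{L^2}^2\lesssim E(A)$, and it remains to multiply by a cutoff.

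(iv) For $1<s<\infty$, the functions with $f,Df\in L^s(Q^*)$ also have $\partial_xf\in L^s(Q^*)$, and they embed compactly into $L^s(Q^*)$, see \cite{BIN}. The kernel of $D$ consists of the affine functions of $x$, and $\Pi_Q$ projects onto it. The usual compactness argument gives
\[
\|\mathcal Nf\|_{L^s}+\|D\mathcal Nf\|_{L^s}\lesssim\|Df\|_{L^s(Q^*)}.
\]
The case $s=2$ is the first claim. For $s=7/4$, the Hausdorff--Young inequality bounds $(1+|\zeta|)^2\widehat{\mathcal Nf}$ in $L^{7/3}$. H\"older's inequality finishes the proof, since $(1+|\zeta|)^{-1/4}\in L^{14}$.
\end{proof}

\subsection{A Hardy inequality in the product space}

\begin{lem}\label{lem:hardy}
Let $S$ be a design and let $g$ be as in Section~\ref{sec:prelim}, with bounded operator norm on the dual of $H_S$. Then there are numbers $B_Q$ and $\eta_Q\ge0$, $Q\in\cQ$, with the following properties.
\begin{enumerate}[(i)]
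\item $|B_Q|\lesssim1$ and $\sum_Q\eta_Q^2\lesssim\|g\|_S^2$.
\item $|B_{Q'}-B_Q/2|\lesssim\eta_Q$ for every child $Q'\in\cQ$ of $Q$.
\item $\|g\|_e\lesssim\eta_Q+|B_Q|\,\|(x-x')^2\|_e$ for every $e\in\cE_Q$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $G\in H\otimes H$ be the minimal extension of $g|_{S\times S}$. It is symmetric and has the same Hilbert--Schmidt and operator norms as $g$. Put $F=(D\otimes D)G$, $B_Q=\ell_Q(s_Q\otimes s_Q)G$ and
\[
\eta_Q^2=\iint_{Q^*\times Q^*}|F(z,z')|^2\Big(\frac{|z-z'|}{\ell_Q}\Big)^{1/4}dz\,dz'+\ell_Q\int_{Q^*}\big|(s_Q\otimes D)G(z')\big|^2dz' .
\]
The bound on $B_Q$ follows from \eqref{eq:gram}. For fixed $(z,z')$, the weights in the first integral have a bounded sum over $Q$. For fixed $z'$, boundedly many boxes of each size satisfy $z'\in Q^*$. By \eqref{eq:gram} and Schur's test, these boxes satisfy $\sum_Q\ell_Q|s_Q(f)|^2\lesssim\|f\|_H^2$. Apply this to the components of $f=(\mathrm{Id}\otimes D)G(\cdot,z')$ and integrate over $z'$. This proves (i).

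For (ii) and (iii), dilate so that $\ell_Q=1$; this changes neither $B_Q$ nor $\eta_Q$. Put $\Gamma=(\mathcal N\otimes\mathcal N)G$ and $V=(s_Q\otimes\mathcal N)G$. Lemma~\ref{lem:sob}(iv) gives $\|V\|_H\lesssim\eta_Q$. Applying it in each variable, and then H\"older's inequality with $|z-\cdot|^{-1/8}\in L^{14}(Q^*)$, we also get
\begin{equation}\label{eq:Gamma}
\|\Gamma\|^2_{H\otimes H^{7/4}}\lesssim\int_{Q^*}\|F(z,\cdot)\|^2_{L^{7/4}(Q^*)}\,dz\lesssim\eta_Q^2 .
\end{equation}
By symmetry the same holds with the factors exchanged. On $B(z_Q,4)$ we have $\mathrm{Id}=\mathcal N+\Pi_Q$. So for $z,z'$ in this ball and some function $a$,
\[
G(z,z')=\Gamma(z,z')+xV(z')+x'V(z)+B_Q\,xx'+a(z)+a(z').
\]
Apply $s_{Q'}\otimes s_{Q'}$ to this identity. It gives $2B_{Q'}=B_Q+O(\eta_Q)$, which is (ii).

If $z,z'\in S$, then $G(z,z)=G(z',z')=0$. Subtracting half of each of these two values from $G(z,z')$ gives
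\[
g(z-z')=\Gamma(z,z')-\tfrac12\Gamma(z,z)-\tfrac12\Gamma(z',z')-(x-x')\big(V(z)-V(z')\big)-\tfrac12B_Q(x-x')^2 .
\]
Let $e=(p,q)\in\cE_Q$. The set $B(p,|e|/4)\times B(q,|e|/4)$ lies in $B(z_Q,4)^2$, and on it $(D\otimes D)\Gamma=F$ and $|z-z'|\ge1/2$. Together with \eqref{eq:Gamma} for the lower order derivatives, this gives $\|\Gamma\|_e\lesssim\eta_Q$. The two diagonal terms have norm $O(\eta_Q)$ by Lemma~\ref{lem:sob}(i) and \eqref{eq:Gamma}, and so does the term with $V$. This proves (iii).
\end{proof}

\begin{thebibliography}{99}
\bibitem{ATW} Altmeyer, R., Tiepner, A. and Wahl, M. (2022). Optimal parameter estimation for linear SPDEs from multiple measurements. arXiv:2211.02496.
\bibitem{ARSW} Arcozzi, N., Rochberg, R., Sawyer, E. and Wick, B. D. (2010). Potential theory on trees, graphs and Ahlfors regular metric spaces. arXiv:1010.4788.
\bibitem{BIN} Besov, O. V., Il'in, V. P. and Nikol'skii, S. M. (1978--79). \emph{Integral Representations of Functions and Imbedding Theorems}. Winston, Washington.
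\bibitem{BT} Bibinger, M. and Trabs, M. (2020). Volatility estimation for stochastic PDEs using high-frequency observations. \emph{Stochastic Process. Appl.} 130.
\bibitem{Bi} Birg\'e, L. (2006). Model selection via testing: an alternative to (penalized) maximum likelihood estimators. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 42.
\bibitem{Ca} Castruccio, S. (2026). Efficient estimation for Gaussian fields under infill asymptotics: a unified theory. arXiv:2612.19977.
\bibitem{Ch} Chong, C. (2020). High-frequency analysis of parabolic stochastic PDEs. \emph{Ann. Statist.} 48.
\bibitem{CH} Cialenco, I. and Huang, Y. (2020). A note on parameter estimation for discretely sampled SPDEs. \emph{Stoch. Dyn.} 20.
\bibitem{Do} Dorronsoro, J. R. (1985). A characterization of potential spaces. \emph{Proc. Amer. Math. Soc.} 95.
\bibitem{GJN} Goldenshluger, A., Juditsky, A. and Nemirovski, A. (2015). Hypothesis testing by convex optimization. \emph{Electron. J. Stat.} 9.
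\bibitem{HT} Hildebrandt, F. and Trabs, M. (2021). Parameter estimation for SPDEs based on discrete observations in time and space. \emph{Electron. J. Stat.} 15, 2716--2776. Statements and numbering refer to the 2019 preprint arXiv:1910.01004.
\bibitem{HT2} Hildebrandt, F. and Trabs, M. (2021). Nonparametric calibration for stochastic reaction-diffusion equations based on discrete observations. arXiv:2102.13415.
\bibitem{HR} Huebner, M. and Rozovskii, B. L. (1995). On asymptotic properties of maximum likelihood estimators for parabolic stochastic PDE's. \emph{Probab. Theory Related Fields} 103, 143--163.
\bibitem{IR} Ibragimov, I. A. and Rozanov, Y. A. (1978). \emph{Gaussian Random Processes}. Springer, New York.
\bibitem{Jo} Jones, P. W. (1990). Rectifiable sets and the traveling salesman problem. \emph{Invent. Math.} 102.
\bibitem{KU} Kaino, Y. and Uchida, M. (2019). Parametric estimation for a parabolic linear SPDE model based on sampled data. arXiv:1909.13557.
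\bibitem{PR} Pasemann, G. and Rei\ss, M. (2025). Information bounds for inference in stochastic evolution equations observed under noise. arXiv:2505.14051.
\bibitem{St} Stein, E. M. (1970). \emph{Singular Integrals and Differentiability Properties of Functions}. Princeton University Press.
\bibitem{Ts} Tsybakov, A. B. (2009). \emph{Introduction to Nonparametric Estimation}. Springer, New York.
\end{thebibliography}
\end{document}
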